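# A short proof that the limit of a similarity scheme is self-similar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido, Isola and Sauvageot proved that the limit space of a fully injective similarity scheme is a compact Hausdorff fixed point of the associated gluing functor. We give a short, elementary proof in full generality, based on two lemmas about the union of the approximating spaces. The proof also shows that the fixed-point property holds for every scheme. Full injectivity is needed only to make the limit Hausdorff and the approximating spaces embedded.

## 1. The theorem

### Definitions

The following definitions are those of [3].

A *similarity scheme* consists of nonempty compact Hausdorff spaces $X_0,X_1,Y$, a continuous injection $\varphi:X_0\to X_1$, and a continuous surjection $\pi:Y\times X_0\to X_1$. We regard $\varphi$ as an inclusion.

**The functor.** Given a space $Z$ and a continuous map $i:X_0\to Z$, let $\widehat Z$ be the quotient of $Y\times Z$ by the equivalence relation generated by
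$$
(y,i(a))\sim(z,i(b))\qquad\text{whenever }\pi(y,a)=\pi(z,b). \tag{1}
$$
Write $[y,v]$ for the class of $(y,v)$. For $a\in X_0$, put $\hat\imath(a)=[y,i(b)]$, where $\pi(y,b)=a$. By (1), this does not depend on the choice of $(y,b)$. Set $\Phi(Z,i)=(\widehat Z,\hat\imath)$.

Call $(Z,i)$ *admissible* if $Z$ is compact Hausdorff and $i$ is injective, and then regard $i$ as an inclusion. For an admissible pair, the equivalence relation is the union of the diagonal and the kernel of $\pi$. (The *kernel* of a map is the relation of having the same image.) This relation is closed, so $\widehat Z$ is compact Hausdorff. The same description shows that an inclusion $Z\subset Z'$ of admissible pairs induces an embedding $\widehat Z\subset\widehat{Z'}$.

**The approximating spaces.** Since $\widehat{X_0}=X_1$, setting $X_{n+1}=\widehat{X_n}$ gives a chain of compact Hausdorff spaces
$$X_0\subset X_1\subset X_2\subset\cdots .$$
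The quotient maps $Y\times X_n\to X_{n+1}$ extend one another. We write them all as multiplication, $(y,v)\mapsto yv$. For a word $w=y_1\cdots y_n\in Y^n$, put $wv=y_1(y_2(\cdots(y_nv)))$. Thus $X_{n+1}=YX_n$ and $X_n=Y^nX_0$.

**The limit.** Give $\Sigma=Y^{\mathbb N}$ the product topology, and let $\alpha|_p$ denote the first $p$ letters of $\alpha\in\Sigma$. The set of *addresses* of $x\in X_n$ is
$$
\Gamma_n(x)=\{\alpha\in\Sigma:\ x\in\alpha|_pX_0\text{ for all }p\ge n\}.
$$
Write $\alpha\,\mathcal R\,\beta$ if $\alpha=\beta$ or if some $\Gamma_n(x)$ contains both. Let $\mathcal R_\infty$ be the equivalence relation generated by $\mathcal R$, and let
$$q:\Sigma\to X_\infty=\Sigma/\mathcal R_\infty$$
be the quotient map.

We shall see that $\Gamma_n(x)$ is nonempty, so $q$ maps it to a single point $j_n(x)$. The scheme is *fully injective* if every $j_n:X_n\to X_\infty$ is injective. In [3], the maps $q$ and $j_n$ are called $\pi^{\mathbb N}$ and $\varphi_{\infty,n}$.

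Finally, let $(\widehat X_\infty,\hat\jmath_0)=\Phi(X_\infty,j_0)$, and let $\widehat{\mathcal R}_\infty$ be the kernel of the continuous surjection
$$
\hat q:\Sigma\to\widehat X_\infty,\qquad \hat q(y\alpha)=[y,q(\alpha)].
$$

### Statement

**Theorem.** *For every similarity scheme the following hold.*

**(a)** *The maps $j_n$ are well defined and continuous, they extend one another, and the union of their images is dense in $X_\infty$.*

**(b)** *The relation $\mathcal R$ is closed. If the scheme is fully injective, then $\mathcal R_\infty=\mathcal R$, the space $X_\infty$ is compact Hausdorff, and the $j_n$ are embeddings.*

**(c)** *We have $\mathcal R_\infty=\widehat{\mathcal R}_\infty$. The induced bijection $h:X_\infty\to\widehat X_\infty$ is a homeomorphism, and $h\circ j_0=\hat\jmath_0$.*

*In particular, if the scheme is fully injective, then $(X_\infty,j_0)$ is an admissible fixed point of $\Phi$.*

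### Previous results

For fully injective schemes, this is the main result of Cipriani, Guido, Isola and Sauvageot [3, Theorems 3.6, 4.4 and 5.1]. All numbering and comparisons here refer to the arXiv version of [3].

Theirs is the only proof I know in this generality. It works in a doubly infinite diagram of spaces $Y^m\times X_n$ and passes through ten auxiliary results (2.6–2.10, 3.2, 3.3, 3.8, 3.9 and 4.3). It then proves closedness by an argument with nets in three cases, and the fixed-point property in four cases.

Related theorems are known when finitely many pieces are glued at each step.

- Leinster [7], extending Freyd's characterization of the interval, constructs universal solutions of systems of gluing equations. These solutions are compact and metrizable.
- Bandt [1] proves self-similarity for quotients of shift spaces defined by finite automata.
- Ratnayake and Manokaran [8], building on [2], treat finite $Y$ and $X_0$. Under non-degeneracy and metric admissibility assumptions, they obtain a final coalgebra by completing $\bigcup_n X_n$.

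These results do not cover arbitrary compact Hausdorff $Y$ and $X_0$.

### What is new

The main contribution is the proof in Section 2. It replaces the diagram and the auxiliary results by two short lemmas. Closedness then follows from one set identity, (5), and self-similarity from another, (4). No result of [3] is used. We assume neither finiteness nor metrizability, and the maps $\pi(y,\cdot)$ need not be injective.

The statement is also stronger, since part (c) and the closedness of $\mathcal R$ do not require full injectivity. In [3, Remark 7.5] it is observed that the limit is still a fixed point "in some cases" when this hypothesis fails. Part (c) shows that it always is, among topological spaces. Section 3 shows that it need not then be Hausdorff.

### Sources of the ideas

The union $\bigcup_nX_n$ is the initial algebra that appears in [2, 8]. Describing addresses by nested copies is Hutchinson's coding [5]. Lemma 1 is an analogue of Kigami's description of the intersection of two cells [6, §1.3], and condenses [3, Lemmas 2.6–2.10]. Our compactness arguments play the roles of the subnet arguments in [3, 4.3, 4.4 and 5.1].

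Besides elementary compactness, we use two textbook facts [4].

- The quotient of a compact Hausdorff space by an equivalence relation with closed graph is Hausdorff.
- (Whitehead.) If $q$ is a quotient map and $Y$ is locally compact Hausdorff, then $\mathrm{id}_Y\times q$ is a quotient map.

The second fact is needed only for schemes that are not fully injective.

## 2. The proof

Let $V=\bigcup_nX_n$, regarded just as a set. Multiplication is a surjection $Y\times V\to V$. The description of $\widehat Z$ for admissible pairs gives the gluing rule
$$
yu=zv\ \text{ and }\ (y,u)\ne(z,v)\quad\Longrightarrow\quad u,v\in X_0. \tag{G}
$$

**Lemma 1.** *Multiplication maps $Y^n\times(V\setminus X_0)$ injectively into $V\setminus X_n$. Consequently, for $w,w'\in Y^n$,*
$$
wV\cap X_n=wX_0, \tag{2}
$$
$$
wV\cap w'V\subset X_n\quad\text{if }w\neq w'. \tag{3}
$$

*Proof.* If $v\notin X_k$, then by (G) the pair $(y,v)$ is the only factorization of $yv$. In particular $yv\notin YX_k=X_{k+1}$. So multiplication injects $Y\times(V\setminus X_k)$ into $V\setminus X_{k+1}$. Composing these injections for $k=0,\dots,n-1$ proves the first assertion. Since $Y^nX_0=X_n$, both (2) and (3) follow. ∎

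For $x\in V$, put
$$
\Gamma(x)=\{\alpha\in\Sigma:\ x\in\alpha|_pV\text{ for all }p\}.
$$
The sets $\alpha|_pV$ decrease with $p$. If $x\in X_n$ and $p\ge n$, then (2) shows that $x\in\alpha|_pV$ if and only if $x\in\alpha|_pX_0$. Hence $\Gamma_n(x)=\Gamma(x)$ whenever $x\in X_n$.

The set
$$
E_n=\{(x,\alpha)\in X_n\times\Sigma:\ \alpha\in\Gamma_n(x)\}
$$
is compact. Indeed, by definition it is the intersection of $X_n\times\Sigma$ with the compact sets $\{(\alpha|_p\,a,\alpha):a\in X_0,\ \alpha\in\Sigma\}\subset X_p\times\Sigma$, for $p\ge n$.

**Lemma 2.** *For every $x\in V$, the set $\Gamma(x)$ is nonempty and*
$$
\Gamma(x)=\bigcup_{(y,v):\ yv=x}y\,\Gamma(v). \tag{4}
$$

*Proof.* Since $V=YV$, we can factor $x=y_1v_1$, then $v_1=y_2v_2$, and so on. This gives $y_1y_2\cdots\in\Gamma(x)$. The inclusion $\supset$ in (4) is immediate from the definition.

Conversely, let $y\alpha\in\Gamma(x)$. Then the fibre $F=\{v\in V:yv=x\}$ meets every $\alpha|_pV$, and we need a point of $F$ lying in all of them. If $F$ is a single point, we are done. Otherwise (G) shows that $F$ is a fibre of $\pi(y,\cdot)$, hence a closed subset of $X_0$. By (2), the decreasing nonempty sets
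$$F\cap\alpha|_pV=F\cap\alpha|_pX_0$$
are closed in $X_0$, so they have a common point. ∎

**Proof of (a).** The map $q$ is constant on the nonempty set $\Gamma(x)$. Call its value $j(x)$. This defines $j:V\to X_\infty$, and $j_n=j|_{X_n}$.

If $C\subset X_\infty$ is closed, then $j_n^{-1}(C)$ is the projection to $X_n$ of the compact set $E_n\cap(X_n\times q^{-1}(C))$. So $j_n$ is continuous.

Fix $a\in X_0$. Every nonempty open subset of $\Sigma$ contains $w\Sigma$ for some word $w$. It therefore meets $\Gamma(wa)\supset w\Gamma(a)$. Hence $j(V)$ is dense. ∎

**Proof of (b).** Put
$$
D_n=\{(\alpha,\beta):\alpha|_n=\beta|_n\},\qquad 
\mathcal R_n=\bigcup_{x\in X_n}\Gamma(x)\times\Gamma(x).
$$
The set $D_n$ is closed. So is $\mathcal R_n$, being a projection of the compact set $\{(x,\alpha,\beta):(x,\alpha),(x,\beta)\in E_n\}$. We claim that
$$
\mathcal R=\bigcap_{n}\,(D_n\cup\mathcal R_n). \tag{5}
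$$
If $\alpha,\beta\in\Gamma(x)$ and $\alpha|_n\ne\beta|_n$, then $x\in X_n$ by (3). This gives $\subset$. A pair in the right-hand side lies either in some $\mathcal R_n$ or in every $D_n$, and in the latter case $\alpha=\beta$. This gives $\supset$. Thus $\mathcal R$ is closed.

If the scheme is fully injective, then $j$ is injective, so the sets $\Gamma(x)\subset q^{-1}(j(x))$ are pairwise disjoint. Then $\mathcal R$ is already an equivalence relation. Hence $X_\infty=\Sigma/\mathcal R$ is compact Hausdorff, and the continuous injections $j_n$ are embeddings. ∎

**Proof of (c).** We show that $q$ and $\hat q$ factor through each other.

On $y\Gamma(v)$, the map $\hat q$ has the constant value $[y,j(v)]$. By (G) and (1), this value depends only on the product $yv$. By (4), $\hat q$ is therefore constant on every $\Gamma(x)$. So $\hat q=h\circ q$ for a map $h$ satisfying
$$
h(j(yv))=[y,j(v)]. \tag{6}
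$$

Conversely, $y\Gamma(v)\subset\Gamma(yv)$, so prefixing a letter preserves $\mathcal R$, and hence $\mathcal R_\infty$. Thus $m(y,q(\alpha))=q(y\alpha)$ defines a map $m:Y\times X_\infty\to X_\infty$, and $m(y,j(v))=j(yv)$. The last formula shows that $m$ respects the identifications (1). So $q$ factors through $\hat q$.

It follows that $\mathcal R_\infty=\widehat{\mathcal R}_\infty$ and that $h$ is a bijection. It is a homeomorphism because $\hat q$, like $q$, is a quotient map. In the fully injective case, this holds because $\hat q$ is a continuous surjection between compact Hausdorff spaces, by (b). In general it holds by Whitehead's theorem, since $\hat q$ is the composite
$$\Sigma=Y\times\Sigma\to Y\times X_\infty\to\widehat X_\infty.$$

Finally, write $a\in X_0$ as $a=yb$ with $b\in X_0$. Then (6) gives $h(j_0(a))=[y,j_0(b)]=\hat\jmath_0(a)$. ∎

This completes the proof of the theorem.

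## 3. Complements

Nothing in this section is needed for the theorem.

### The limit need not be Hausdorff

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\theta$ be irrational. Take $Y=\mathbb T\sqcup\{c\}$ and $X_0=\{a,b\}$. Let $\pi:Y\times X_0\to X_1$ be the quotient map that identifies $(t,a)$ with $(t+\theta,b)$ for each $t\in\mathbb T$. Then $X_1$ is a circle together with two isolated points. Put $\varphi(a)=\pi(c,a)$ and $\varphi(b)=\pi(c,b)$.

The only factorizations of $a$ and $b$ are $a=ca$ and $b=cb$. Hence Lemma 2 gives $\Gamma(a)=\Gamma(b)=\{c^\infty\}$, where $c^\infty=ccc\cdots$. Conversely, a point of $X_n$ with address $c^\infty$ lies in $c^nX_0=X_0$.

By (4), the only points with address $tc^\infty$ are therefore $ta$ and $tb=(t-\theta)a$. Also by (4),
$$\Gamma(ta)=\{tc^\infty,\ (t+\theta)c^\infty\}.$$
So the $\mathcal R_\infty$-class of $tc^\infty$ is $\{(t+k\theta)c^\infty:k\in\mathbb Z\}$. This set is not closed, so $X_\infty$ is not even $T_1$. The hypothesis in the second sentence of (b) thus cannot be omitted.

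### Testing full injectivity

The two lemmas also give the following criterion, which contains [3, Corollary 5.2].

**Proposition 3.** *The following are equivalent:*

1. *the scheme is fully injective;*
2. *$j_0$ is injective;*
3. *the sets $\Gamma(a)$, $a\in X_0$, are pairwise disjoint.*

*Proof.* Clearly 1 implies 2, and 2 implies 3. Assume 3, and suppose that $x,x'\in X_n$ have a common address $w\alpha$, with $w\in Y^n$. Applying (4) $n$ times gives $x=wa$ and $x'=wa'$ with $\alpha\in\Gamma(a)\cap\Gamma(a')$. By Lemma 1, $a,a'\in X_0$. Hence $a=a'$ and $x=x'$.

The sets $\Gamma(x)$, $x\in V$, are thus pairwise disjoint. They are therefore distinct classes of $\mathcal R_\infty$, and $j$ is injective. ∎

### Recovering a self-similar structure

The reconstruction theorem [3, Theorem 6.8] follows in the same way.

**Proposition 4.** *Let $Y$ be finite and $K$ compact Hausdorff. Let $f_y:K\to K$, $y\in Y$, be continuous injections, and let $\chi:\Sigma\to K$ be a continuous surjection with $\chi(y\alpha)=f_y(\chi(\alpha))$. Let $X_0\subset K$ be a nonempty compact set such that*

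- *$X_0\subset X_1:=\bigcup_yf_y(X_0)$, and*
- *$u,v\in X_0$ whenever $f_y(u)=f_z(v)$ with $y\ne z$.*

*Then the scheme given by $\pi(y,a)=f_y(a)$ is fully injective, $\mathcal R$ is the kernel of $\chi$, and $\chi$ induces a homeomorphism $X_\infty\to K$.*

*Proof.* With $yv=f_y(v)$, rule (G) holds on all of $K$. So for compact $Z$ with $X_0\subset Z\subset K$, multiplication induces a homeomorphism $\widehat Z\to YZ$, compatibly with inclusions. We may therefore identify $X_n$ with $Y^nX_0\subset K$. The proof of Lemma 1 then applies verbatim with $K$ in place of $V$.

By continuity of $\chi$,
$$\bigcap_p\alpha|_pK=\bigcap_p\chi(\alpha|_p\Sigma)=\{\chi(\alpha)\}.$$
Hence (2), applied to $K$, gives $\Gamma(x)=\chi^{-1}(x)$ for $x\in V$. By (3), applied to $K$, every point with two distinct $\chi$-preimages lies in $V$. So $\mathcal R$ is the kernel of $\chi$.

The induced continuous bijection $X_\infty\to K$ is a homeomorphism. It carries $j$ to the inclusion $V\subset K$, so $j$ is injective. ∎
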